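# Bounded-distance localization for transient diffusions in Lévy potentials, including the critical case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andreoletti and Devulder proved that a diffusion in a $(-\kappa/2)$-drifted Brownian potential, $0<\kappa<1$, lies at time $t$ within $C\phi(t)$ of the bottom of the last deep valley it has visited, where $\phi(t)\gg\log\log t$. We show that the displacement from this bottom converges in total variation, with no normalization, and we identify the limit. We also find the necessary and sufficient condition on the depth used to define the valleys. The results include the critical case $\kappa=1$ and hold for Lévy potentials with jumps of both signs under Cramér's condition. We obtain as well the limit of the environment seen from the particle and a quenched local equilibrium theorem.

## 1. Introduction

### 1.1 Setting

Let $V$ be a two-sided càdlàg Lévy process with $V(0)=0$ and law $P$. We assume throughout:

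**(H)** $V$ is neither zero nor a compound Poisson process, and for some $\kappa\in(0,1]$,
$$E e^{\kappa V(1)}=1,\qquad E\big[|V(1)|(1+e^{\kappa V(1)})\big]<\infty .$$

The basic example is $V(x)=W(x)-\kappa x/2$, with $W$ a Brownian motion.

Given $V$, let $X$ be the diffusion with generator $\frac12e^{V}\frac{d}{dx}\big(e^{-V}\frac d{dx}\big)$. Its law from $x$ is $P^V_x$. We write $P^V=P_0^V$, and $\mathbb P=E\,P^V$ is the annealed law. Since $EV(1)<0$, we have $X_t\to+\infty$. Let $H_x$ be the hitting time of $x$, and let $S_t=\sup_{s\le t}X_s$.

Put $\underline V(x)=V(x)\wedge V(x-)$. A point $x$ is an *$h$-minimum* if there are $u<x<u'$ such that $V\ge \underline V(x)$ on $[u,u']$ and $V(u)\wedge V(u')\ge\underline V(x)+h$. We call $u,u'$ its *witnesses*. The local minima of $V$ have distinct values [Be, Prop. VI.4], so the $h$-minima form a discrete set.

Given depths $h_t>0$, let
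$$b_t=\text{the largest $h_t$-minimum in }(-\infty,S_t].$$
This is the point called $m_{N_t}$ in [AD].

### 1.2 Previous results

The main theorem of Andreoletti and Devulder [AD] concerns the Brownian potential with $0<\kappa<1$. It takes $h_t=\log t-\phi(t)$, with $\phi$ increasing and $\log\log t\ll\phi(t)\ll\log t$, and states that
$$\mathbb P\big(|X_t-b_t|\le \mathcal C_1\phi(t)\big)\to1 .$$
The authors leave open whether this window is optimal. To my knowledge it is still the best localization theorem for $X_t$. The later works [ADV] and [Ve] use the same valleys to study local times, the second for potentials without positive jumps.

For random walks in random environment with $0<\kappa<1$, Enriquez, Sabot and Zindy [ESZ] proved localization in a window $\eta\log t$ and computed the quenched weights of the valleys. Their valleys are excursions of the potential above its past minimum. They remark, without proof, that the window could be any function tending to infinity, and the depth any $h_t\to\infty$ with $e^{h_t}=o(t)$. They give no limit law for the displacement and do not treat $\kappa=1$. Monthus [M] gives a non-rigorous renormalization analysis of the particle inside a valley.

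In the recurrent case, convergence in law of the unnormalized displacement is due to Golosov [Go] and Tanaka [T]. The environment seen from Sinai's walk is studied in [CLL].

### 1.3 New results

Write $\theta_xV=V(x+\cdot)-V(x)$ and $\mathcal F_r=\sigma(V(x),x\le r)$. Define $\tilde P$ by
$$d\tilde P=e^{\kappa V(r)}dP\quad\text{on }\mathcal F_r,\qquad r\ge0 .$$
Under $\tilde P$ the left half of $V$ is unchanged. The right half is an independent Lévy process with mean $v=E[V(1)e^{\kappa V(1)}]>0$. Thus $V(\pm\infty)=+\infty$, and $\underline V$ has a unique minimizer $\mathfrak m$. Set
$$Z=\int_{\mathbb R}e^{-V(x)}dx,\qquad dQ=\frac{Z^{\kappa-1}}{\tilde EZ^{\kappa-1}}\,d\tilde P .$$
We check in Section 2 that $\tilde EZ^{\kappa-1}<\infty$. The total variation distance is denoted $\|\cdot\|$.

**Theorem 1 (sharp localization).** Under (H), the following are equivalent.

1. $X_t-b_t$ is tight under $\mathbb P$ as $t\to\infty$.
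2. The law of $X_t-b_t$ converges in total variation to the law of $-\mathfrak m$ under $Q$.
3. Both of the following hold:
   - **(a)** $\kappa h_t-\log\log t\to\infty$;
   - **(b)** $\log t-h_t\to\infty$ if $\kappa<1$, and $h_t/\log t\to0$ if $\kappa=1$.

The limit has the strictly positive density $p(x)=E_Q\big[e^{-V(\mathfrak m+x)}/Z\big]$. In particular, under (a) and (b),
$$\mathbb P(|X_t-b_t|\le K_t)\to1\quad\text{if and only if}\quad K_t\to\infty .$$

The depths allowed in [AD] satisfy (a) and (b), so this settles the question of the optimal window. In that setting the limit is more explicit.

**Corollary (Brownian potential).** Let $V(x)=W(x)-\kappa x/2$ with $0<\kappa\le1$. Let $(R(x))_{x\ge0}$ and $(R(-x))_{x\ge0}$ be independent diffusions started at $0$, with generator $\frac12\partial_y^2+\frac\kappa2\coth(\frac{\kappa y}2)\partial_y$. Then
$$p(x)=2^{-\kappa}\,\Gamma(1+\kappa)\,E\Big[e^{-R(x)}\Big(\int_{\mathbb R}e^{-R}\Big)^{\kappa-1}\Big].$$
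For $\kappa=1$, with $\Phi$ the standard normal distribution function,
$$p(x)=\tfrac32e^{|x|}\Phi\big(-\tfrac32\sqrt{|x|}\big)-\tfrac12\Phi\big(-\tfrac12\sqrt{|x|}\big).$$

Theorem 1 rests on a limit theorem for the environment seen from the particle. Put
$$V_t=\theta_{X_t}V,\qquad D_t=S_t-X_t,\qquad \Xi_t=(V_t,D_t),\qquad \ell_t=v^{-1}\log t .$$
For $0<a<1$, let $q(a)=1$ if $\kappa<1$, and $q(a)=1-a$ if $\kappa=1$.

**Theorem 2 (environment seen from the particle).** Under (H), for every $a\in(0,1)$,
$$\sup_{B\in\sigma(V(x),\,|x|\le a\ell_t)}\big|\mathbb P(V_t\in B,\ D_t>a\ell_t)-q(a)Q(B)\big|\to0 .$$
Hence, on any window $[-L_t,L_t]$ with $L_t=o(\log t)$, the total variation distance between the law of $V_t$ and $Q$ tends to $0$. Moreover, $D_t/\ell_t$ converges in law to $1$ if $\kappa<1$, and to the uniform law on $[0,1]$ if $\kappa=1$.

**Theorem 3 (quenched local equilibrium).** Assume (H), (a) and (b). Let $K_t\to\infty$ with $K_t=o(\log t)$, and let $\pi_b$ be the probability measure on $[b-K_t,b+K_t]$ proportional to $e^{-V(x)}dx$. Then
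$$E\Big\|P^V(X_t\in\cdot)-\sum_bP^V(b_t=b)\,\pi_b\Big\|\to0 ,$$
where the sum runs over the $h_t$-minima.

The proofs do not use the valley decomposition of [AD]. At an independent exponential time, the law of $\Xi$ is given by an exact formula, which we analyse in Section 4. To return to a fixed time, we show in Section 3 that crossing one deep trap randomizes the clock enough for a Tauberian argument.

## 2. Estimates on the potential

Below, $c$ and $C$ are positive constants depending only on the law of $V$. Under $\tilde P$, the process $(-V(x))_{x\ge0}$ satisfies (H) with the same $\kappa$. So estimates on rises of $V$ under $P$ apply to falls of $V$ under $\tilde P$.

Doob's maximal and $L\log L$ inequalities for the martingale $e^{\kappa V}$ give
$$P\Big(\sup_{x\ge0}V(x)\ge h\Big)\le e^{-\kappa h},\qquad E\sup_{[0,1]}e^{\kappa V}<\infty. \tag{2.1}$$

For $k\in\mathbb Z$, let $O_k=\int_0^\infty 1\{k\le V(x)<k+1\}dx$. Under $\tilde P$ the process $V$ is transient, so it spends finite expected time in $[-1,1]$. The Markov property and (2.1) for $-V$ then give
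$$\tilde EO_k+\tilde EO_k^2\le C\min(1,e^{\kappa k}). \tag{2.2}$$

Let $A(r)=\int_0^re^{V}$. We use the following consequence of the Kesten–Goldie theorem, valid under (H) ([Gd, Thm 4.1], [Ri, Lemma 4]):
$$P(A(\infty)>x)\sim c\,x^{-\kappa},\qquad x\to\infty. \tag{2.3}$$

Put $y_s=s^{\kappa-1}$ if $\kappa<1$, and $y_s=\log(1/s)$ if $\kappa=1$. Define
$$Y(s)=\int_0^\infty\frac{e^{(1-\kappa)V(r)}}{(1+sA(r))^2}\,dr .$$
Changing measure and substituting $x=A(r)$, we get from (2.3) a constant $c_0>0$ such that
$$\mu(s):=\tilde EY(s)=\int_0^\infty\frac{P(A(\infty)>x)}{(1+sx)^2}dx\sim c_0\,y_s,\qquad s\to0. \tag{2.4}$$
For all $s>0$, we also have $\mu(s)\le Cs^{\kappa-1}$ if $\kappa<1$, and $\mu(s)\le C(1+\log_+(1/s))$ if $\kappa=1$.

Let
$$\sigma=1\wedge\inf\{x\ge0:V(x)>1\},\qquad \xi=\sigma/e .$$
Then $\tilde P(\sigma\le u)\le Cu$. Indeed, a jump of size greater than $1$ occurs before $u$ with probability $O(u)$, and Doob's $L^2$ inequality handles the rest of the process. So $\xi$ has negative moments of all orders less than $1$. Since $Z\ge\int_0^\sigma e^{-V}\ge\xi$, we get $\tilde EZ^{\kappa-1}<\infty$.

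Fix $K_0$ with $P(\sup_{[0,1]}|V|\le K_0)>0$. An interval $[x,y]$ of length at least $2$ is an *$h$-trap* if
$$|V-V(x)|\le K_0\ \text{ on }[x,x+1],\qquad V\ge V(x)+h\ \text{ on }[y-1,y].$$
Let $\Delta_n=\sup\{V(y)-V(x):0\le x\le n,\ y\ge x\}$. The next lemma is a crude version of Iglehart's estimate [I].

**Lemma 1.** There are numbers $\varepsilon_n\to0$ such that, for all $h,n\ge0$,

(i) $P(\Delta_n\ge h)\le C(1+n)e^{-\kappa h}$;

(ii) $P([0,n]\text{ contains no $h$-trap})\le\varepsilon_n+\exp(-cne^{-\kappa h})$.

*Proof.* (i) Let $x_0=0$ and $x_{i+1}=\inf\{x>x_i:V(x)<V(x_i)-1\}$. This is a renewal sequence, so it has on average at most $C(1+n)$ points in $[0,n]$. If $\Delta_n\ge h$, then $\sup_{y\ge x_i}V(y)-V(x_i)\ge h-1$ for one of these points. Apply (2.1) at each $x_i$.

(ii) We make successive trials, the first starting at $0$. For a trial starting at the integer $x$, let $z$ be the first integer after $x+1$ with $V(z)-V(x+1)\notin[0,h+2K_0]$. The trial ends at $z+1$. It succeeds if the exit is upwards and, on each of $[x,x+1]$ and $[z,z+1]$, the potential stays within $K_0$ of its initial value. A success produces an $h$-trap.

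Under $\tilde P$, the walk $(V(k))_{k\in\mathbb N}$ has finite positive mean. It therefore stays nonnegative forever with positive probability, and its overshoots are tight. Changing measure at the exit time shows that a trial succeeds with $P$-probability at least $ce^{-\kappa h}$.

The trials are i.i.d. Their lengths are stochastically bounded by $2$ plus the first strict descending ladder epoch, which is integrable and does not depend on $h$. By the law of large numbers, at least $cn$ trials fit in $[0,n]$, except on an event of probability $\varepsilon_n\to0$. ∎

## 3. Shifting time

### 3.1 Standard facts

We use the following facts on linear diffusions [BS, Ch. II]. For $\lambda>0$, let $\psi=\psi_\lambda$ be the increasing function with $\psi(0)=1$ and $E_x^Ve^{-\lambda H_y}=\psi(x)/\psi(y)$ for $x\le y$. Since $A(-\infty)=-\infty$,
$$\psi(r)=1+2\lambda\int_0^re^{V(x)}I(x)\,dx,\qquad I(x)=\int_{-\infty}^xe^{-V}\psi . \tag{3.1}$$
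For $0\le x<z$, the $\lambda$-resolvent density from $0$ to $x$ of the diffusion killed at $z$, with respect to Lebesgue measure, is
$$2e^{-V(x)}\psi(x)\int_x^ze^{V}\psi^{-2}. \tag{3.2}$$
The use of $\psi$ in this model goes back to Kawazu and Tanaka [KT].

For $0\le x<y$, let $T(x,y)$ be the time spent in $[x,y]$ between $H_x$ and $H_y$. It is a hitting time of the diffusion reflected at $x$, so its quenched law depends only on $\theta_xV|_{[0,y-x]}$. Hence, for each $n>0$, the pairs
$$\big(\theta_{in}V|_{[0,n]},\ T(in,(i+1)n)\big),\quad i\ge0,\quad\text{are i.i.d. under }\mathbb P. \tag{3.3}$$
Also $0\le H_n-T(0,n)\le T_-$, where $T_-<\infty$ is the total time spent below $0$.

### 3.2 One trap smooths the clock

**Lemma 2.** If $[0,n]$ contains an $h$-trap, then for all $s,t>0$ we have $P^V(H_n\le s)\le C(1+s)e^{-h}$ and
$$\big\|P^V((X,S)_{t+s}\in\cdot)-P^V((X,S)_t\in\cdot)\big\|\le P^V(H_n>t)+C(1+s)e^{-h}.$$

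*Proof.* Let $[x,y]$ be the trap. Let $\gamma$ be the time from $H_x$ to the last visit to $x$ before $H_y$. By the last-exit decomposition [BS, Ch. II], $\gamma$ and $H_n-\gamma$ are independent under $P^V$. The density of $\gamma$ is proportional to $u\mapsto p_u(x,x)$, where $p$ is the transition density of the diffusion killed at $y$.

This function is nonincreasing, because the killed semigroup is symmetric and contractive. So the laws of $\gamma$ and $\gamma+s$ are at total variation distance $P^V(\gamma\le s)$.

To bound this probability, translate so that $x=0$. By (3.1), $\psi(r)\ge1+2\lambda e^{-K_0}(A(r)-A(1))$ for $r\ge1$. Also $A(y)\ge e^h$. By (3.2),
$$E^Ve^{-\lambda\gamma}=\frac1{A(y)}\int_0^ye^V\psi^{-2}\le e^{-h}e^{K_0}\Big(1+\frac1{2\lambda}\Big).$$
Taking $\lambda=1/s$ gives $P^V(\gamma\le s)\le C(1+s)e^{-h}$. This proves the first claim, since $H_n\ge\gamma$.

We can therefore couple two copies $X,X'$ of the diffusion so that, outside an event of this probability, $H_n'=H_n+s$ and the paths after these hitting times coincide. If in addition $H_n\le t$, then $(X',S')_{t+s}=(X,S)_t$. ∎

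### 3.3 Fluctuations of hitting times

Limit theorems stronger than the next lemma are known for potentials without positive jumps [KT, HSY, S]. We give a direct proof under (H). Let
$$\zeta(x)=\int_{-\infty}^xe^{V(x)-V(y)}dy,\qquad c_n=2nE[\zeta(0)\wedge n^{1/\kappa}].$$
The process $\zeta$ is stationary, and $\zeta(0)$ has the law of $A(\infty)$. By (2.3), $c_n=O(n^{1/\kappa})$ if $\kappa<1$, and $c_n\sim c\,n\log n$ if $\kappa=1$.

**Lemma 3.** The family $(H_n-c_n)/(1+n)^{1/\kappa}$, $n\ge0$, is tight under $\mathbb P$.

*Proof.* We may assume $n\ge1$. Since $\sup_{[0,1]}\zeta\le\zeta(0)\sup_{[0,1]}e^V+e^{\Delta_1}$, the estimates (2.1), (2.3) and Lemma 1(i) give
$$P\Big(\sup_{[0,1]}\zeta>M\Big)\le CM^{-\kappa}.$$
In particular, $\zeta$ grows at most polynomially almost surely. Kac's moment formula gives
$$E^VH_n=2\int_0^n\zeta,\qquad \operatorname{Var}^VH_n=8\int_0^n\!dx\int_{-\infty}^xe^{V(x)-V(y)}\zeta(y)^2dy .$$

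Fix $L\ge1$. Put $M=Ln^{1/\kappa}$, $\zeta_M=\zeta\wedge M$ and $G=\{\sup_{[0,n]}\zeta\le M\}$. Then $P(G^c)\le CL^{-\kappa}$. Using $u\wedge1\le u^{\kappa/2}$, the inequality $Ee^{\kappa V(1)/2}<1$, and (2.3), we get
$$\int_0^\infty E\big[\zeta_M(0)\big(e^{V(x)}\zeta(0)\wedge M\big)\big]dx\le CM^{1-\kappa/2}E\big[\zeta_M(0)\zeta(0)^{\kappa/2}\big]\le CM^{2-\kappa}. \tag{3.4}$$

*The quenched mean.* For $x\ge0$, the variable $\zeta(x)-e^{V(x)}\zeta(0)$ is nonnegative and independent of $\zeta(0)$. Hence $\operatorname{Cov}(\zeta_M(0),\zeta_M(x))$ is at most the integrand in (3.4). So $2\int_0^n\zeta_M$ has variance $O(nM^{2-\kappa})=O(n^{2/\kappa})$. Its mean differs from $c_n$ by at most $2nMP(\zeta(0)>n^{1/\kappa})=O(n^{1/\kappa})$. On $G$ it equals $E^VH_n$.

*The quenched variance.* The region $y<0$ contributes at most $8A(\infty)\int_{-\infty}^0e^{-V}\zeta^2$, which is finite and does not depend on $n$. On $G$, for $0\le y\le x\le n$, we have $e^{V(x)-V(y)}\zeta(y)\le\zeta(x)\le M$. So by (3.4), the contribution of $y\ge0$ has expectation $O(n^{2/\kappa})$ on $G$.

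Apply Chebyshev's inequality under $P^V$ and under $P$, and then let $L\to\infty$. ∎

### 3.4 The Tauberian step

Let $\tau_t=t$ if $\kappa<1$, and $\tau_t=t/\log t$ if $\kappa=1$.

**Lemma 4.** Let $\varepsilon>0$.

(i) There are $\delta_0\in(0,1/2)$ and random variables $\rho_t(V)$, with $E\rho_t\le\varepsilon$ for large $t$, such that for all $|u|\le\delta_0\tau_t$,
$$\big\|P^V((X,S)_{t+u}\in\cdot)-P^V((X,S)_t\in\cdot)\big\|\le\rho_t(V).$$

(ii) There is $\delta>0$ such that, for large $t$ and all $0\le s\le\delta t$,
$$\big\|\mathbb P(\Xi_{t+s}\in\cdot)-\mathbb P(\Xi_t\in\cdot)\big\|\le2\varepsilon .$$

*Proof.* (i) Take $n=\eta\tau_t^\kappa$. By Lemma 3, we can choose $\eta>0$ so that $\mathbb P(H_n>t/2)\le\varepsilon/3$ for large $t$. Next take $e^h=\eta'\tau_t$. By Lemma 1(ii), we can choose $\eta'>0$ so that $[0,n]$ contains an $h$-trap with probability at least $1-\varepsilon/3$ for large $t$. Lemma 2 gives the claim with
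$$\rho_t=1\{\text{no $h$-trap in }[0,n]\}+P^V(H_n>t/2)+\frac{C(1+\delta_0\tau_t)}{\eta'\tau_t},$$
provided $\delta_0$ is small enough.

(ii) For $\kappa<1$, this follows by averaging (i) over $V$.

Let $\kappa=1$. Given $s\le\delta t$, choose $k\ge0$ with $c_k=s$. Then $k\le C\delta\tau_t$ for large $t$. If $\delta$ is small, Lemma 3 gives $\mathbb P(|H_k-s|>\delta_0\tau_t)\le\varepsilon$ for large $t$, uniformly in $s$.

Given $V$ and $H_k=s-u$ with $|u|\le\delta_0\tau_t$, the variable $\Xi_{t+s}$ has law $P^{\theta_kV}(\Xi_{t+u}\in\cdot)$. So by (i),
$$\big\|P^V(\Xi_{t+s}\in\cdot)-P^{\theta_kV}(\Xi_t\in\cdot)\big\|\le P^V(|H_k-s|>\delta_0\tau_t)+\rho_t(\theta_kV).$$
Average over $V$, using that $\theta_kV$ has law $P$. ∎

From now on, $\mathbf e$ is an independent exponential time of rate $\lambda=\lambda_0/t$, where $\lambda_0>0$ is fixed.

**Lemma 5.** Let $B_t$ be measurable sets and $\beta_t\in[0,1]$. If $\mathbb P(\Xi_{\mathbf e}\in B_t)-\beta_t\to0$ for every $\lambda_0>0$, then $\mathbb P(\Xi_t\in B_t)-\beta_t\to0$.

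*Proof.* The functions $f_t(u)=\mathbb P(\Xi_{ut}\in B_t)-\beta_t$ are bounded by $1$, and $\int_0^\infty e^{-\lambda_0u}f_t(u)du\to0$ for every $\lambda_0>0$. Exponentials span a dense subspace of $L^1(0,\infty)$. Hence $\delta^{-1}\int_1^{1+\delta}f_t\to0$ for every $\delta>0$. By Lemma 4(ii), $f_t(1)\to0$. ∎

## 4. The exponential time and the proof of Theorem 2

### 4.1 An exact formula

Differentiating (3.2) in $z$ gives, for $0<x<z$,
$$P^V(X_{\mathbf e}\in dx,\ S_{\mathbf e}\in dz)=2\lambda\, e^{V(z)-V(x)}\psi(x)\psi(z)^{-2}\,dx\,dz .$$
Put $z=x+r$. The function associated with $\hat V=\theta_xV$ is $\hat\psi=\psi(x+\cdot)/\psi(x)$, so this density equals $2\lambda e^{\hat V(r)}\hat\psi(-x)\hat\psi(r)^{-2}$.

Set $J=\int_{-\infty}^0\psi$. Since $\hat V$ has law $P$, integrating over $x$ gives, for measurable $F\ge0$,
$$\mathbb E[F(\Xi_{\mathbf e});X_{\mathbf e}>0]=2\lambda\,E\Big[J\int_0^\infty F(V,r)\,e^{V(r)}\psi(r)^{-2}dr\Big]. \tag{4.1}$$

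Call $F$ *adapted* if $F(\cdot,r)$ is $\mathcal F_r$-measurable for each $r$. Both $J$ and $\psi(r)$ are $\mathcal F_r$-measurable. So for adapted $F$,
$$\mathbb E[F(\Xi_{\mathbf e});X_{\mathbf e}>0]=2\lambda\,\tilde E\Big[J\int_0^\infty F(V,r)\,w(r)\,dr\Big],\qquad w(r)=\frac{e^{(1-\kappa)V(r)}}{\psi(r)^2}. \tag{4.2}$$
Note that $\mathbb P(X_{\mathbf e}>0)\to1$ by transience.

### 4.2 The factor $J$

The variable $J$ depends only on the left half of $V$, so it has the same law under $P$ and $\tilde P$. Let $j_\lambda=EJ$. Fix $a\in(0,1)$, and put $\ell=a\ell_t$ and $J'=J\circ\theta_{-\ell}$.

**Lemma 6.** As $t\to\infty$, $J/j_\lambda$ is bounded in $L^2$, and $(J-J')/j_\lambda\to0$ in probability.

*Proof.* Let $g(x)=\mathbb Ee^{-\lambda T(0,x)}$. This function is nonincreasing, and (3.3) gives $g(kx)\le g(x)^k$ for integers $k\ge1$. By stationarity, $E\psi(-x)=\mathbb Ee^{-\lambda H_x}$. Hence, uniformly in $x\ge0$,
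$$0\le g(x)-E\psi(-x)\le\mathbb E(1-e^{-\lambda T_-})=o(1).$$

Let $n$ be the least integer with $g(n)\le1/2$. Since $\psi\le1$ on $(-\infty,0]$, Minkowski's inequality gives
$$\|J\|_2\le\int_0^\infty g^{1/2}\le4n .$$
On the other hand, $j_\lambda\ge(n-1)(\frac12-o(1))$.

By Lemma 3, $\lambda H_x\to0$ in probability for $x=\lambda^{-\kappa/2}$. So $n\ge\lambda^{-\kappa/2}$ for large $t$, which proves the first claim. It also follows that $\ell/j_\lambda\to0$ and that $\psi(-\ell)\to1$ in probability. The second claim now follows from $J=\int_{-\ell}^0\psi+\psi(-\ell)J'$. ∎

### 4.3 The weight $w$

We have $I(\sigma)\ge\xi$ and $\xi A(\sigma)\le1$. So (3.1) gives $\psi(r)\ge1-2\lambda+2\lambda\xi A(r)$ for $r\ge0$. For $\lambda\le1/4$, it follows that
$$w(r)\le4\bar w(r),\qquad\text{where }\bar w(r)=\frac{e^{(1-\kappa)V(r)}}{(1+\lambda\xi A(r))^2}.$$
Let $\bar Y=\int_0^\infty\bar w$.

We call a family $U_t\ge0$ *uniformly integrable* (UI) if $\lim_{N\to\infty}\limsup_{t\to\infty}\tilde E(U_t-N)_+=0$.

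**Lemma 7.** The families $\bar Y/y_\lambda$ and $(J+J')\bar Y/(j_\lambda y_\lambda)$ are UI.

*Proof.* We first show that $Y(s)/y_s$ is UI as $s\to0$. Fix $L$, and split the integral $Y(s)$ at the first passage time $r_0$ of $V$ above $\log(1/s)+L$.

The part before $r_0$ is at most $\sum_{k\le\log(1/s)+L}e^{(1-\kappa)(k+1)}O_k$. By (2.2), its $L^2$ norm is $O(y_s)$. By (2.1), the part after $r_0$ has $\tilde P$-mean
$$E\int_{r_0}^\infty\frac{e^{V(r)}\,dr}{(1+sA(r))^2}\le\frac{P(r_0<\infty)}s\le s^{\kappa-1}e^{-\kappa L}\le y_se^{-\kappa L}$$
for small $s$. As $L$ is arbitrary, $Y(s)/y_s$ is UI.

For $\delta>0$ we have $\bar Y\le Y(\lambda\delta)+\bar Y1_{\{\xi<\delta\}}$. By the strong Markov property at $\sigma$ and the bounds following (2.4),
$$\tilde E[\bar Y;\xi<\delta]\le e+\tilde E\big[e^{(1-\kappa)V(\sigma)}\mu(\lambda\xi e^{V(\sigma)});\xi<\delta\big]\le e+Cy_\lambda\tilde E[U;\xi<\delta].$$
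Here $U=\xi^{\kappa-1}$ if $\kappa<1$, and $U=1+\log(1/\xi)+|\inf_{[0,\infty)}V|$ if $\kappa=1$. In both cases $U$ is integrable. Letting $\delta\to0$ shows that $\bar Y/y_\lambda$ is UI.

Finally, $\bar Y$ depends only on the right half of $V$, so it is independent of $J+J'$. The second claim follows from Lemma 6. ∎

**Lemma 8.** The following hold $\tilde P$-almost surely as $t\to\infty$.

(i) For each $\varepsilon>0$, $\int_{(1+\varepsilon)\ell_t}^\infty\bar w=o(y_\lambda)$.

(ii) $\limsup y_\lambda^{-1}\int_0^{\ell}w\le a/v$.

(iii) $\psi(r)/(1+2\lambda ZA(r))\to1$ uniformly in $r\in[0,2\ell_t]$.

*Proof.* By the strong law of large numbers, $V(r)\sim vr$ and $\log A(r)\sim vr$ as $r\to\infty$.

(i) We have $\bar w(r)\le(\lambda\xi)^{-2}e^{-(1+\kappa+o(1))vr}$. So the integral is at most $t^{1-\kappa-(1+\kappa)\varepsilon+o(1)}$.

(ii) Use $w\le e^{(1-\kappa)V}$. The integral is at most $t^{a(1-\kappa)+o(1)}$ if $\kappa<1$, and at most $\ell$ if $\kappa=1$.

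(iii) By (3.1), $\psi(r)\le1+2\lambda I(r)A(r)$ for $r\ge0$. Inserting this in the definition of $I$ gives
$$I(r)\le Z+2\lambda I(r)\int_0^re^{-V}A .$$
For $r\le2\ell_t$, the last integral is at most $t^{o(1)}$. Hence $I(r)\le(1+o(1))Z$, which gives the upper bound.

For the lower bound, fix $L>0$. By (3.1), $\psi(r)\ge1+2\lambda I(L)(A(r)-A(L))$ for all $r\ge0$. As $\lambda\to0$, we have $\psi\to1$ pointwise, so $I(L)\to\int_{-\infty}^Le^{-V}$. Now let $L\to\infty$. ∎

### 4.4 Proof of Theorem 2

Put $s=2\lambda\int_{-\ell}^\ell e^{-V}$ and
$$Y'=\int_\ell^\infty\frac{e^{(1-\kappa)V(r)}}{(1+sA(r))^2}\,dr .$$
Once $\ell\ge1$, we have $Y'\le\bar Y$. By Lemma 8(i) and (iii), almost surely,
$$\Big|\int_\ell^\infty w-Y'\Big|\le o(1)\bar Y+o(y_\lambda).$$
With Lemmas 6 and 7, this yields
$$\tilde E\Big|J\int_\ell^\infty w-J'Y'\Big|=o(j_\lambda y_\lambda). \tag{4.3}$$

Let $d=1+sA(\ell)$. The Markov property at $\ell$ gives
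$$\tilde E[Y'\mid\mathcal F_\ell]=d^{-2}e^{(1-\kappa)V(\ell)}\mu\big(se^{V(\ell)}/d\big).$$
Almost surely, $d\to1$, $s\sim2\lambda Z$ and $se^{V(\ell)}=t^{a-1+o(1)}$. So by (2.4),
$$y_\lambda^{-1}\tilde E[Y'\mid\mathcal F_\ell]\to c_0\,q(a)\,(2Z)^{\kappa-1}. \tag{4.4}$$
This convergence is almost sure, and holds in $L^1$ by Lemma 7.

Let $N_\lambda=2\lambda j_\lambda y_\lambda c_0\tilde E(2Z)^{\kappa-1}$, which does not depend on $a$. The variable $J'$ has mean $j_\lambda$ and is independent of $(V(x))_{x\ge-\ell}$. Hence (4.2), (4.3) and (4.4) give, uniformly in $B\in\sigma(V(x),|x|\le\ell)$,
$$\mathbb P(V_{\mathbf e}\in B,\ D_{\mathbf e}>\ell,\ X_{\mathbf e}>0)=N_\lambda\big(q(a)Q(B)+o(1)\big). \tag{4.5}$$
By (4.2) and Lemmas 7 and 8(ii),
$$\mathbb P(D_{\mathbf e}\le\ell,\ X_{\mathbf e}>0)\le N_\lambda(Ca+o(1)).$$

When $B$ is the whole space, these two probabilities add up to $1-o(1)$. Letting $a\to0$ shows that $N_\lambda\to1$. In particular,
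$$\lambda j_\lambda y_\lambda=O(1). \tag{4.6}$$
Now apply Lemma 5 to (4.5), with an arbitrary family $B=B_t$. This proves the first assertion of Theorem 2. The assertion on windows $L_t=o(\log t)$ follows by letting $a\to0$.

To finish, we record a way of transferring typical properties from $\tilde P$ to $\Xi_t$.

**Lemma 9.** Let $B_t$ be sets of pairs $(V,r)$ with adapted indicators. Let $\varepsilon>0$, and let $G_t$ be events with $\tilde P(G_t)\to1$. Suppose that $(V,r)\notin B_t$ whenever $V\in G_t$ and $r\le(1+\varepsilon)\ell_t$. Then $\mathbb P(\Xi_t\in B_t)\to0$.

*Proof.* By Lemma 8(i), $y_\lambda^{-1}\int_0^\infty1_{B_t}(V,r)w(r)dr\to0$ in $\tilde P$-probability. Then (4.2), (4.6) and Lemmas 6 and 7 give $\mathbb P(\Xi_{\mathbf e}\in B_t)\to0$. Apply Lemma 5. ∎

Lemma 9 gives $\mathbb P(D_t>(1+\varepsilon)\ell_t)\to0$. Together with $\mathbb P(D_t>a\ell_t)\to q(a)$, this identifies the limit law of $D_t/\ell_t$ and completes the proof of Theorem 2. ∎

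## 5. Proof of Theorem 1

Statement 2 clearly implies statement 1. We prove that 3 implies 2, that 1 implies 3, and the formula for $p$.

### 5.1 Conditions (a) and (b) imply convergence

*Step 1: the particle has climbed to height $h_t$.* Use (4.2), the bound $\psi(r)\ge1$, the independence of the two halves of $V$, and (4.6). They give
$$\mathbb P(V_{\mathbf e}(D_{\mathbf e})<h_t,\ X_{\mathbf e}>0)\le\frac C{y_\lambda}\sum_{k<h_t}e^{(1-\kappa)k}\tilde EO_k .$$
By (2.2), this is $O((e^{h_t}/t)^{1-\kappa})$ if $\kappa<1$, and $O((1+h_t)/\log t)$ if $\kappa=1$. By (b) and Lemma 5,
$$\mathbb P(V_t(D_t)\ge h_t)\to1 .$$

*Step 2: the slope has no deep sub-valley.* Call $(V,r)$ *good* if

- $r>\sqrt{\ell_t}$;
- $\underline V$ has a unique minimizer $m$ on $(-\infty,r]$, and $|m|<\sqrt{\ell_t}$;
- $\sup_{m\le x\le y\le r}(V(x)-V(y))<h_t$.

Let $G_t$ be the event that $|\mathfrak m|<\sqrt{\ell_t}$ and $\sup_{\mathfrak m\le x\le y\le2\ell_t}(V(x)-V(y))<h_t$.

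We claim that $\tilde P(G_t)\to1$. Falls starting at a point $x\in[\mathfrak m,0]$ are bounded by a fixed finite random variable, and $h_t\to\infty$. Falls starting in $[0,2\ell_t]$ reach $h_t$ with probability at most $C(1+\ell_t)e^{-\kappa h_t}$, by Lemma 1(i) for $-V$. This tends to $0$ by (a), which proves the claim.

On $G_t$, the pair $(V,r)$ is good for every $r\in(\sqrt{\ell_t},2\ell_t]$. Also $\mathbb P(D_t>\sqrt{\ell_t})\to1$ by Theorem 2. So by Lemma 9, $\Xi_t$ is good with probability tending to $1$.

*Step 3: identification of $b_t$.* Suppose that $(V,r)$ is good and $V(r)\ge h_t$. Then $m$ is an $h_t$-minimum. Indeed, $r$ is a right witness because $\underline V(m)\le0$, and a left witness exists because $V(-\infty)=+\infty$.

There is no $h_t$-minimum in $(m,r]$. Its left witness could not lie left of $m$, since $m$ is the unique minimizer. It could not lie in $[m,r]$ either, since there is no fall of $h_t$ there.

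Thus, with probability tending to $1$, $b_t-X_t$ is the minimizer of $\underline{V_t}$ on $[-\sqrt{\ell_t},\sqrt{\ell_t}]$. Under $Q$, the minimizer on this interval equals $\mathfrak m$ with probability tending to $1$. By Theorem 2, for every $L_t=o(\log t)$,
$$\Big\|\mathbb P\big((V_t|_{[-L_t,L_t]},\,b_t-X_t)\in\cdot\big)-Q\big((V|_{[-L_t,L_t]},\,\mathfrak m)\in\cdot\big)\Big\|\to0 . \tag{5.1}$$
This contains statement 2.

### 5.2 Tightness implies (a) and (b)

In each case we work along a sequence of times on which the condition fails.

*Suppose (a) fails.* Then $\ell_te^{-\kappa h_t}$ is bounded below along a sequence. By Lemma 1(ii) for $-V$, with $\tilde P$-probability bounded below, there are $u<x$ in $[\ell_t/8,\ell_t/4]$ with $V(u)-V(x)\ge h_t$.

With probability tending to $1$, $V$ is continuous at $\ell_t/2$ and $V(\ell_t/2)\ge\sup_{[0,\ell_t/4]}V$. When both events occur, the minimizer of $\underline V$ on $(u,\ell_t/2)$ is an $h_t$-minimum with witnesses $u$ and $\ell_t/2$.

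The intersection of these events depends only on $V|_{[0,\ell_t/2]}$. Its $Q$-probability is also bounded below, because $\tilde P\ll Q$. Theorem 2 with $a=1/2$ now shows that $\mathbb P(b_t-X_t\ge\ell_t/8)$ is bounded below. So tightness fails.

*Suppose (b) fails and $\kappa=1$.* Then $h_t\ge4a\log t$ along a sequence, for some $a\in(0,1)$. We combine three facts.

- By Theorem 2, $\mathbb P(D_t\le a\ell_t)\to a$.
- By Lemma 9 and the law of large numbers, $\mathbb P(D_t\le a\ell_t,\ \sup_{[0,D_t]}V_t>2a\log t)\to0$.
- We have $\mathbb P(\sup_{x\ge D_t}V_t(x)-V_t(D_t)>a\log t)\to0$. At time $\mathbf e$ this follows from (4.1), the Markov property of $V$ at $r$, and (2.1). Lemma 5 transfers it to time $t$.

So $\sup_{[0,\infty)}V_t\le3a\log t$ with probability at least $a-o(1)$. For fixed $L$, the variable $\sup_{|x|\le L+1}|V_t(x)|$ is tight by Theorem 2. Hence, with probability at least $a-o(1)$, no $h_t$-minimum lies within distance $L$ of $X_t$. As $L$ is arbitrary, tightness fails.

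*Suppose (b) fails and $\kappa<1$.* Then $h_t\ge\log t-L$ along a sequence, for some $L$. Take $n=\eta t^\kappa$. By Lemma 1(i), we can choose $\eta>0$ so that $P(\Delta_n\ge h_t)\le1/4$ for large $t$. By Lemma 1(ii), Lemma 2 and the finiteness of $T_-$, we can then choose $\delta>0$ so that $\mathbb P(T(0,n)>\delta t)\ge3/4$ for large $t$.

Let $N=\lceil1/\delta\rceil$. By (3.3), with probability at least $2^{-N}$, we have for every $0\le i<N$
$$T(in,(i+1)n)>\delta t\qquad\text{and}\qquad\sup_{in\le x\le y\le(i+1)n}(V(y)-V(x))<h_t .$$
For each $0\le i\le N$, the variable $\sup_{x\le in\le y}(V(y)-V(x))$ is finite, and its law does not depend on $t$. So it is less than $h_t$ with probability tending to $1$.

Hence, with probability at least $2^{-N}-o(1)$, we have $S_t<Nn$ and there is no $h_t$-minimum in $(0,Nn)$. On this event $b_t\le0$. Since $X_t\to\infty$, tightness fails.

### 5.3 The limit density

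For $y\in\mathbb R$, weighting $\tilde P$ by $e^{-\kappa V(y)}$ moves the point where the tilting starts from $0$ to $y$. Therefore
$$\tilde E\big[F(\theta_yV)e^{-\kappa V(y)}\big]=\tilde EF(V).$$
With $\hat V=\theta_yV$, we have $Z(\hat V)=e^{V(y)}Z$ and $\hat V(-y)=-V(y)$. So
$$Z^{\kappa-2}e^{-V(y)}=Z(\hat V)^{\kappa-2}\,e^{-\hat V(-y)}\,e^{-\kappa V(y)} .$$
Multiplying by $F(\hat V)$, taking expectations and integrating over $y$ gives
$$E_Q\int F(\theta_yV)\frac{e^{-V(y)}}Z\,dy=E_QF(V).$$

Take $F=f(-\mathfrak m)$ and substitute $y=\mathfrak m+x$. This shows that $-\mathfrak m$ has density $p(x)=E_Q[e^{-V(\mathfrak m+x)}/Z]>0$. The limit law thus has unbounded support, which gives the last assertion of Theorem 1. ∎

## 6. Proofs of Theorem 3 and the Corollary

**Proof of Theorem 3.** Fix $s>0$. By the Markov property at time $t$ and convexity, the quantity in the theorem is at most
$$E\big\|P^V(X_t\in\cdot)-P^V(X_{t+s}\in\cdot)\big\|+\mathbb E\big\|P^V_{X_t}(X_s\in\cdot)-\pi_{b_t}\big\| .$$
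The first term tends to $0$ by Lemma 4(i).

For the second term, use (5.1) with $L_t=2K_t$. We can couple $V_t$ with a potential $V^*$ of law $Q$ so that, with probability tending to $1$, they agree on $[-2K_t,2K_t]$ and $b_t-X_t=\mathfrak m(V^*)\in[-K_t,K_t]$.

The diffusions in these two potentials can be coupled until they leave $[-2K_t,2K_t]$. They do so before time $s$ with probability tending to $0$. Also, the normalized restriction of $e^{-V^*}dx$ to $[\mathfrak m-K_t,\mathfrak m+K_t]$ converges in total variation to $e^{-V^*}dx/Z(V^*)$. So the limit superior of the second term is at most
$$E_Q\big\|P^V_0(X_s\in\cdot)-Z^{-1}e^{-V(x)}dx\big\| .$$

Under $Q$ the diffusion is recurrent with finite speed measure. Such a diffusion converges in total variation to its normalized speed measure [RW, V.54]. Let $s\to\infty$ and use dominated convergence. ∎

**Proof of the Corollary.** Under $\tilde P$, the two halves of $V$ are independent Brownian motions with drift $\kappa/2$.

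We use Williams' decomposition and time reversal [W]. The depth $y$ of the minimum of the right half has density $\kappa e^{-\kappa y}$. Given $y$, and seen from that minimum, the path to the right is a copy of $R$. The path going back to the origin is an independent copy of $R$, run until its last passage time $\gamma_y$ at $y$.

The left half of $V$ stays above $-y$ with probability $1-e^{-\kappa y}$. Conditioned on this and shifted up by $y$, it is the diffusion $R$ started from $y$.

The Green density of $R$ from $0$ is $\frac2\kappa(1-e^{-\kappa y})$, so the last-passage formula reads
$$\int_0^\infty EF(R|_{[0,x]})\,dx=\int_0^\infty\tfrac2\kappa(1-e^{-\kappa y})\,EF(R|_{[0,\gamma_y]})\,dy .$$
These facts describe the event $\{\mathfrak m>0\}$, and the event $\{\mathfrak m<0\}$ is symmetric. Together they show that, under $\tilde P$,
$$(\theta_{\mathfrak m}V,-\mathfrak m)\quad\text{has law}\quad\tfrac{\kappa^2}2e^{-\kappa R(x)}\,P(dR)\,dx .$$

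In these coordinates $Z=e^{R(x)}\int e^{-R}$. Therefore
$$p(x)=\frac{\kappa^2}{2\tilde EZ^{\kappa-1}}\,E\Big[e^{-R(x)}\Big(\int e^{-R}\Big)^{\kappa-1}\Big].$$

By Dufresne's identity [D], $Z=2/g+2/g'$ under $\tilde P$, with $g,g'$ independent Gamma$(\kappa)$ variables. Thus $1/Z=(g+g')\beta(1-\beta)/2$, where $\beta$ is Beta$(\kappa,\kappa)$ and independent of $g+g'$. This gives
$$\tilde EZ^{\kappa-1}=2^{\kappa-1}\,\frac{\Gamma(1+\kappa)}{\Gamma(\kappa)^{2}},$$
and the first formula follows.

For $\kappa=1$ and $x>0$, the variable $R(x)$ has density $\sqrt{2/\pi}\,x^{-3/2}e^{-x/8}\,2y\sinh(y/2)\,e^{-y^2/(2x)}$ on $y>0$ [RP]. Integrating $\frac12e^{-y}$ against it gives the second formula. It is the known density of the argmin of $W(x)+|x|/2$ [Y]. ∎
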